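\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\Ba}{\mathbf{a}}
\newcommand{\Cbb}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of the Kang--Yun estimates for the field of an emitter
in the gap of a bow-tie}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kang and Yun estimated the field of a dipole placed between the two halves of
a perfectly conducting planar bow-tie, treating three symmetric configurations
by separate arguments. We give a short, self-contained proof of their four
main theorems. A Schwarz--Christoffel map turns the gap into a long rectangle,
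where the field is a trigonometric function plus a constant, up to a small
error. Every upper and lower bound is read off from this one formula. The
formula also removes the geometric hypothesis from their lower bound for an
off-center vertical dipole.
\end{abstract}

\section{Introduction}

An electric field can become very large between two perfect conductors whose
distance $\eps$ is small. The question of how large comes from the theory of
composites \cite{BASL,Keller}. For smooth strictly convex conductors in a
uniform background field the answer is $\eps^{-1/2}$ in the plane
\cite{AKL,Yun} and $(\eps|\log\eps|)^{-1}$ in space \cite{BLY}; see \cite{DY}
for a survey. Kang and Yun \cite{KY0} treated the bow-tie, in which two corners
face each other. They then replaced the background field by a dipole emitter in
the gap, for bow-ties \cite{KY}, disks \cite{KY2} and balls \cite{KY3}. Chen
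\cite{Chen} has since extended the result for disks to strictly convex planar
inclusions. Our aim is a simpler proof of the main results of \cite{KY}, for
which we know of no proof other than the original one.

We identify $(x_1,x_2)$ with $z=x_1+ix_2$, write $B_r(z)$ for the open disk of
radius $r$ about $z$, and put $B_r=B_r(0)$. Let $\Omega_1,\Omega_2$ be the
conductors and $D=\Cbb\setminus\ol{\Omega_1\cup\Omega_2}$. The emitter has unit
direction $\Ba=(a_1,a_2)$ and sits at $z_0=i\eps p$, where $p$ is a fixed real
number. Its potential satisfies
\begin{equation}\label{problem}
\begin{cases}
\Delta u=\Ba\cdot\nabla\delta_{z_0} & \text{in } D,\\
u=c_j & \text{on } \p\Omega_j,\ j=1,2,\\
\int_{\p\Omega_j}\p_\nu u\,d\sigma=0, & j=1,2,\\
u(z)=O(|z|^{-1}) & \text{as } |z|\to\infty,
\end{cases}
\end{equation}
with unknown constants $c_j$. It is understood that
$u-\frac1{2\pi}\Re\frac{a_1+ia_2}{z-z_0}$ is harmonic in $D$, continuous on
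$\ol D$ and of finite energy. By Green's formula the solution is unique.

The geometry is that of \cite{KY}. Fix an aperture $\alpha\in(0,\pi)$ and let
\[
\Gamma_2=\{\tfrac12+re^{i\theta}: r>0,\ |\theta|<\alpha/2\},\qquad
\Gamma_1=-\Gamma_2,\qquad V_j=(-1)^j\eps/2 .
\]
The inclusions are translates $\Omega_j=\Omega_j^0+V_j$ of fixed bounded simply
connected domains whose boundaries are smooth except at the vertex. The pair is
symmetric in both axes, and the closures $\ol{\Omega_j^0}$ meet the $x_2$-axis
only at the origin. (Thus the inclusions come close only at their vertices, as
is implicit in \cite{KY}.) For some fixed $\mu>1$,
\begin{equation}\label{cones}
\Omega_j\cap B_\mu=\eps\Gamma_j\cap B_\mu,\qquad j=1,2 .
\end{equation}
The field is estimated in the regions
\[
R=(D\cap B_1)\setminus\{z_0\},\qquad
R_c=R\cap\big(B_{c\eps}(V_1)\cup B_{c\eps}(V_2)\big)\quad(0<c<1/2).
\]
Throughout, $\eps$ is small. We write $A\lesssim B$ for $A\le CB$, and
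$A\simeq B$ for $A\lesssim B\lesssim A$. These constants, and those in
$O(\cdot)$, do not depend on $\eps$ or on the point considered.

Three cases are studied in \cite{KY}: (1) $\Ba=(1,0)$; (2) $\Ba=(0,1)$, $p=0$;
(3) $\Ba=(0,1)$, $p\ne0$. In the second case the conductors do not enhance the
field. In the other two, for small $c$,
\begin{equation}\label{vertex}
|\nabla u(z)|\simeq\frac1{\eps^{1+\beta}}\sum_{j=1}^2\frac1{|z-V_j|^{1-\beta}}
\quad\text{in } R_c,\qquad \beta=\frac{\pi}{2\pi-\alpha}.
\end{equation}
The full statements are Theorems \ref{thm1}, \ref{thm2}, \ref{thm3} and
\ref{thm4}, which carry the same numbers as in \cite{KY}. There the lower bound
in the third case requires a condition on the circle through $V_1$, $V_2$ and
$z_0$. We prove it without that condition.

The proof in \cite{KY} splits $\nabla u$ into four terms built from auxiliary
boundary value problems. It imports several estimates from \cite{KY0}, and uses
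comparison arguments and corner expansions adapted to each case. We keep the
idea of separating a dipole term from a term carrying the potential difference,
both modeled on infinite cones. The simplification comes from a conformal
coordinate in which these terms are elementary: the first is trigonometric and
the second is linear. A maximum principle argument bounds the remainder, and
one contour integral gives the slope of the linear term. This yields a single
formula, valid for all $\Ba$ and $p$ (Proposition \ref{formula}).

The tools are classical. Our coordinate is a Schwarz--Christoffel map of a
strip (see \cite{DT}), whose injectivity we check by the Noshiro--Warschawski
argument. The bound on the remainder uses overlapping domains, as in Schwarz's
alternating method. In the physics literature, a bow-tie antenna with an
emitter has been analyzed by a conformal map onto a periodic array of slabs
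\cite{PBFLN}. No result of the cited papers is used below.

Section \ref{sec:aux} introduces the coordinate and Section \ref{sec:decomp}
proves the formula. The last three sections deduce the theorems, one case at a
time.

\section{Auxiliary coordinates and their estimates}\label{sec:aux}

Put $\kappa=1-\alpha/\pi\in(0,1)$, so that $\beta=1/(1+\kappa)$ and
$\beta\kappa=1-\beta$. Let
\[
\Pi=\Cbb\setminus\ol{\Gamma_1\cup\Gamma_2},\qquad
\Sigma=\{w=s+it:|s|<\pi/2\},\qquad w_j=(-1)^j\pi/2 .
\]
Since $\Re\cos w>0$ in $\Sigma$, we may use the principal power to define
\begin{equation}\label{F}
F(w)=b\int_0^w(\cos\zeta)^\kappa\,d\zeta,\qquad w\in\ol\Sigma,
\end{equation}
where $b>0$ is chosen so that $F(w_2)=1/2$. Clearly $F(-w)=-F(w)$ and
$F(\bar w)=\ol{F(w)}$.

\begin{lem}\label{map}
The map $F$ is a homeomorphism of $\ol\Sigma$ onto $\ol\Pi$, conformal in
$\Sigma$, which takes the line $s=w_j$ onto $\p\Gamma_j$. With
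$K=2^{-\kappa}b/\kappa$,
\begin{equation}\label{growth}
|F(w)|=Ke^{\kappa|t|}+O(1).
\end{equation}
\end{lem}

\begin{proof}
We have $\Re F'\ge\cos(\kappa\pi/2)|F'|$. Integration along a segment therefore
gives
\begin{equation}\label{segment}
|F(w)-F(w')|\simeq\int_{[w',w]}|\cos\zeta|^\kappa\,|d\zeta|,
\qquad w,w'\in\ol\Sigma,
\end{equation}
so $F$ is injective. For $t\ge1$,
$F'(w)=2^{-\kappa}be^{-i\kappa w}+O(e^{(\kappa-2)t})$. Integrating in $t$ and
using oddness, we get \eqref{growth}. Hence $F$ is proper, and is a
homeomorphism onto a closed set.

For $t>0$ the derivative $\frac{d}{dt}F(w_2+it)=ib(-i\sinh t)^\kappa$ has
constant argument $\alpha/2$. So this half-line is mapped onto the upper edge
of $\Gamma_2$, and the symmetries give the other three edges. Thus $F(\Sigma)$
is a domain with boundary $\p\Pi$. It contains $0$, so it is $\Pi$.
\end{proof}

The map $F$ takes the imaginary axis onto itself and preserves the sign of the
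real part. Define the real number $\tau$ by $F(i\tau)=ip$. It does not depend
on $\eps$, and it vanishes exactly when $p=0$. From now on the variables are
related by
\[
z=\eps F(w),\qquad w=s+it,\qquad \omega=w-i\tau ,
\]
so the emitter is at $\omega=0$. We shall use freely the identities
\[
|\cos w|^2=\cos^2s+\sinh^2t,\qquad |\sin\omega|^2=\sin^2s+\sinh^2(t-\tau).
\]

\begin{lem}\label{dict}
Let $w\in\Sigma$ and $0<c<1/2$. The following hold, with constants depending
on $c$ in {\rm(iii)} and {\rm(iv)}.
\begin{itemize}
\item[\rm(i)] $|z|+\eps\simeq\eps e^{\kappa|t|}$.
\item[\rm(ii)] $|z-z_0|\lesssim\eps e^{(\kappa-1)|t|}|\sin\omega|$.
\item[\rm(iii)] If $|z-V_j|\ge c\eps$ for $j=1,2$, then
$|\cos w|\simeq e^{|t|}$.
\item[\rm(iv)] If $|z-V_j|<c\eps$, then $(-1)^js\gtrsim1$, $|t|\lesssim1$,
$|\sin\omega|\simeq1$, and
\[
|\cos w|\simeq|w-w_j|\simeq(|z-V_j|/\eps)^\beta .
\]
\end{itemize}
\end{lem}

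\begin{proof}
Part (i) follows from \eqref{growth}. For (ii), the quotient
$(F(w)-ip)/\sin\omega$ is continuous on $\ol\Sigma$, and is
$O(e^{(\kappa-1)|t|})$ at infinity by \eqref{growth}. For (iii),
$e^{-|t|}|\cos w|$ tends to $1/2$ at infinity and vanishes only at $w_1,w_2$,
while $w$ avoids fixed neighborhoods of these points.

In (iv), Lemma \ref{map} confines $w$ to a fixed compact subset of
$\{0<(-1)^js\le\pi/2\}$. This gives the first three claims, and also
$|\cos\zeta|\simeq|\zeta-w_j|$ on $[w_j,w]$. Then \eqref{segment} gives
$|z-V_j|/\eps\simeq|w-w_j|^{1+\kappa}$.
\end{proof}

We also need the usual decay of harmonic functions away from the ends of a
long rectangle $Q_H=\{|s|\le\pi/2,\ |t|\le H\}$.

\begin{lem}\label{rect}
Let $H\ge1$, and let $h$ be continuous on $Q_H$, harmonic inside, and zero for
$s=\pm\pi/2$. For each $\eta>0$ there is $C_\eta$, depending only on $\eta$,
such that
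\[
|h|+|\nabla h|+|\nabla^2h|\le C_\eta\,e^{|t|-H}\max_{Q_H}|h|
\quad\text{in } Q_{H-\eta}.
\]
\end{lem}

\begin{proof}
Odd reflection in the sides and separation of variables give
\[
h=\sum_{n\ge1}(A_ne^{nt}+A_n'e^{-nt})\sin n(s+\pi/2),\qquad |t|<H .
\]
The sine coefficients at $t=\pm H$ are at most $2\max|h|$ in modulus, whence
$|A_n|,|A_n'|\le3e^{-nH}\max|h|$. Differentiate termwise and use
$\sum_{n\ge1}n^2e^{-nx}\le C(\eta)e^{-x}$ for $x=H-|t|\ge\eta$.
\end{proof}

\section{Decomposition of the solution in the strip}\label{sec:decomp}

Define $L\simeq|\log\eps|$ by $K\eps e^{\kappa L}=1$. Then \eqref{growth} reads
\begin{equation}\label{modz}
|z|=e^{\kappa(|t|-L)}+O(\eps).
\end{equation}
Fix $\eta>0$ with $e^{2\kappa\eta}<\mu$ and put $H=L+2\eta$. By \eqref{modz}
and \eqref{cones}, for small $\eps$,
\[
R\subset\eps F(Q_{L+\eta}),\qquad \eps F(Q_H)\subset\ol D\cap B_\mu .
\]
Normalize the solution by setting
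\[
m=\frac1{2\pi\eps F'(i\tau)}\simeq\frac1\eps,\qquad
v=\frac1m\Big(u-\frac{c_1+c_2}2\Big),\qquad
\lambda=\frac{c_2-c_1}{\pi m}.
\]
As a function of $w$, $v$ equals $\lambda s$ on the sides $s=\pm\pi/2$ of
$Q_H$. Its singular part is $\Re\big((a_1+ia_2)/\omega\big)$, because
$z-z_0=\eps F'(i\tau)\omega+O(\omega^2)$.

The dipole of the strip is
\[
\Phi(\omega)=\frac{a_1\cos\omega+ia_2}{\sin\omega}.
\]
Its only pole for $w\in\ol\Sigma$ is $\omega=0$, with principal part
$(a_1+ia_2)/\omega$. It is purely imaginary for $s=\pm\pi/2$, where
$\sin\omega$ is real and $\cos\omega$ is imaginary. Moreover,
\begin{equation}\label{ends}
\Phi(\omega)=\mp ia_1+O(e^{-|t|})\quad\text{as } t\to\pm\infty .
\end{equation}
We therefore write
\begin{equation}\label{decomp}
v(\eps F(w))=\Re\Phi(\omega)+\lambda s+h(w),\qquad w\in Q_H,
\end{equation}
and $h$ satisfies the hypotheses of Lemma \ref{rect}. The field in the strip is
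the meromorphic function
\begin{equation}\label{g}
g(w):=(\p_s-i\p_t)\big[v(\eps F(w))\big]
=\Phi'(\omega)+\lambda+(\p_s-i\p_t)h ,
\end{equation}
and by the chain rule
\begin{equation}\label{chain}
|\nabla u(z)|=\frac{m\,|g(w)|}{\eps|F'(w)|}
\simeq\frac{|g(w)|}{\eps^2|\cos w|^\kappa}.
\end{equation}
All four theorems rest on the following formula.

\begin{prop}\label{formula}
There is $\eps_0>0$ such that, for $\eps\le\eps_0$ and
$w\in Q_{L+\eta}\setminus\{i\tau\}$,
\begin{equation}\label{main}
g(w)=-\frac{a_1+ia_2\cos\omega}{\sin^2\omega}
+\frac{a_1}{L}\Big(1+O\big(L^{-1}+e^{|t|-L}\big)\Big)+O(e^{-L}).
\end{equation}
\end{prop}

The proof consists of two lemmas. The first bounds $h$ in terms of the unknown
slope $\lambda$, and the second determines $\lambda$. Put
$N=|\lambda|+e^{-L}$.

\begin{lem}\label{remainder}
We have $|h|\lesssim N$ in $Q_H$ and $|v|\lesssim N$ in $D\setminus B_{1/2}$.
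\end{lem}

\begin{proof}
Let $M=\max_{Q_H}|h|$. By Lemma \ref{rect} and \eqref{modz} we can fix $\ell$,
independent of $\eps$, so large that $|h|\le M/2$ in $Q_{H-\ell}$ and
$G:=\eps F(Q_{H-\ell})\subset B_{1/2}$. For small $\eps$, $z_0$ is interior to
$G$. By \eqref{ends} there is $C\ge\pi/2$ such that
\[
|\Re\Phi(\omega)+\lambda s|\le CN\quad\text{for } H-\ell\le|t|\le H .
\]
A boundary point of $D\setminus G$ lies either on $\p D$, where
$|v|=\pi|\lambda|/2$, or on the image of $|t|=H-\ell$, where $|v|\le M/2+CN$.
The function $v$ is bounded and harmonic in $D\setminus G$, hence also harmonic
at infinity. The maximum principle gives
\[
|v|\le M/2+CN\quad\text{in } D\setminus G .
\]
This applies on the image of $|t|=H$, where $|h|$ attains its maximum. Thus
$M\le M/2+2CN$, and both claims follow.
\end{proof}

Together with Lemma \ref{rect}, this gives
\begin{equation}\label{gradh}
|\nabla h|+|\nabla^2h|\lesssim Ne^{|t|-L}\quad\text{in } Q_{L+\eta}.
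\end{equation}

\begin{lem}\label{slope}
We have $L\lambda=a_1+O(N)$.
\end{lem}

\begin{proof}
Lemma \ref{remainder} and the interior gradient estimate, applied to $v(1/z)$
near $0$, give $|\nabla v(z)|\lesssim N|z|^{-2}$ outside a fixed large disk.
Each point $iy$ with $|y|\ge3/4$ is the center of a disk of fixed radius in
$D\setminus B_{1/2}$, so the interior estimate applies there too. Hence
\begin{equation}\label{axis}
|\nabla v(iy)|\lesssim N/y^2,\qquad |y|\ge3/4 .
\end{equation}

Let $\gamma$ be the imaginary axis, oriented upward and slightly indented to
the right of $z_0$. Apply the divergence theorem in the part of $D$ to the
right of $\gamma$. Infinity contributes nothing, and neither does the vertex,
since $v(\eps F(w))$ is smooth at $w_2$ and flux is conformally invariant. By
the third condition in \eqref{problem}, the flux of $v$ across $\gamma$ is
zero.

Cut $\gamma$ at the points $\eps F(\pm iL)=\pm i+O(\eps)$. The two unbounded
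pieces carry flux $O(N)$, by \eqref{axis}. By \eqref{g}, \eqref{gradh} and
\eqref{ends}, the middle piece carries flux
\begin{align*}
\Im\int_{-iL}^{iL}g\,dw
&=\Im\big[\Phi(iL-i\tau)-\Phi(-iL-i\tau)\big]+2L\lambda
+O\Big(N\int_{-L}^Le^{|t|-L}dt\Big)\\
&=-2a_1+2L\lambda+O(N).
\end{align*}
Here the path is indented at $i\tau$, and was straightened for the holomorphic
term $(\p_s-i\p_t)h$. The three fluxes sum to zero, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{formula}]
For large $L$, the term $O(|\lambda|)$ in Lemma \ref{slope} can be absorbed on
the left. Hence $N\lesssim|a_1|/L+e^{-L}$. By \eqref{g}, \eqref{gradh} and
Lemma \ref{slope},
\[
g=\Phi'(\omega)+a_1/L+O\big(N(L^{-1}+e^{|t|-L})\big).
\]
Inserting the bound for $N$ gives \eqref{main}.
\end{proof}

We now return to the variable $z$.

\begin{cor}\label{bounds}
Let $\eps\le\eps_0$ and $0<c<1/2$. With constants depending on $c$, we have
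\begin{equation}\label{near}
|\nabla u(z)|\simeq\frac{|g(w)|}{\eps^{1+\beta}}
\sum_{j=1}^2\frac1{|z-V_j|^{1-\beta}}
\quad\text{and}\quad|g(w)|\lesssim1
\end{equation}
for $z\in R_c$, and
\begin{equation}\label{away}
|\nabla u(z)|\simeq\frac{|g(w)|}{\eps(|z|+\eps)}
\lesssim\frac1{|z-z_0|^2}+\frac{|a_1|}{\eps|\log\eps|\,(|z|+\eps)}
\end{equation}
for $z\in R\setminus R_c$.
\end{cor}

\begin{proof}
Both equivalences follow from \eqref{chain}. For the first, use Lemma
\ref{dict}(iv) and $\beta\kappa=1-\beta$; the nearer vertex dominates the sum.
For the second, use Lemma \ref{dict}(i) and (iii).

Since $e^{-L}\lesssim e^{-|t|}\lesssim e^{|t|}|\sin\omega|^{-2}$ in
$Q_{L+\eta}$, formula \eqref{main} gives
\[
|g(w)|\lesssim e^{|t|}|\sin\omega|^{-2}+|a_1|/L .
\]
In $R_c$ this is bounded, by Lemma \ref{dict}(iv). It also gives the upper
bound in \eqref{away}, because by Lemma \ref{dict}(i) and (ii)
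\[
\frac{e^{|t|}}{\eps(|z|+\eps)|\sin\omega|^2}
\simeq\frac{e^{(1-\kappa)|t|}}{\eps^2|\sin\omega|^2}
\lesssim\frac{e^{(\kappa-1)|t|}}{|z-z_0|^2}\le\frac1{|z-z_0|^2}.\qedhere
\]
\end{proof}

\section{Case 1: $\Ba=(1,0)$}

For a horizontal dipole, the first term of \eqref{main} dominates near the
vertices. The second, which carries the potential difference, dominates farther
out.

\begin{thm}\label{thm1}
Let $\Ba=(1,0)$. There are $c_0\in(0,1/2)$ and $\eps_0>0$ such that, for
$\eps\le\eps_0$, the solution of \eqref{problem} has these properties.
\begin{itemize}
\item[\rm(i)] If $z\in R_{c_0}$, then
\[
|\nabla u(z)|\simeq\frac1{\eps^{1+\beta}}\sum_{j=1}^2\frac1{|z-V_j|^{1-\beta}}.
\]
\item[\rm(ii)] If $z\in R$ and $c_0^{-1}\eps|\log\eps|<|z|<c_0$, then
\[
|\nabla u(z)|\simeq\frac1{\eps|\log\eps|\,|z|}.
\]
\item[\rm(iii)] If $z\in R\setminus R_{c_0}$, then
\[
|\nabla u(z)|\lesssim\frac1{|z-z_0|^2}+\frac1{\eps|\log\eps|\,(|z|+\eps)}.
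\]
\end{itemize}
\end{thm}

\begin{proof}
In the range of (ii) we have $|z|>\eps$. Lemma \ref{dict}(i) and \eqref{modz}
give
\[
e^{|t|}\ge e^{\kappa|t|}\simeq|z|/\eps\gtrsim L,\qquad
e^{|t|-L}\lesssim|z|^{1/\kappa}\le c_0 .
\]
So $|\sin\omega|^{-2}\lesssim L^{-2}$, and \eqref{main} becomes
$Lg=1+O(L^{-1}+c_0)$, with a constant independent of $c_0$. Choose $c_0$ and
$\eps_0$ so small that the error is at most $1/2$. Then (ii) follows from the
equivalence in \eqref{away}.

In $R_{c_0}$ we have $g=-1/\sin^2\omega+O(L^{-1})$ and $|\sin\omega|\simeq1$.
Thus $|g|\simeq1$ after decreasing $\eps_0$, and (i) follows from \eqref{near}.
Part (iii) is the upper bound in \eqref{away}.
\end{proof}

\section{Case 2: $\Ba=(0,1)$ and $p=0$}

Here the field is no larger in order than that of the free dipole. As in
\cite{KY}, the reason is that $u$ is odd in $x_2$.

\begin{thm}\label{thm2}
Let $\Ba=(0,1)$ and $p=0$. The solution of \eqref{problem} satisfies
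$|\nabla u(z)|\lesssim|z|^{-2}$ for all $z\in R$.
\end{thm}

\begin{proof}
Outside $R_{1/4}$ this is \eqref{away}, so let $|z-V_j|<\eps/4$. By uniqueness,
$u(\bar z)=-u(z)$. Hence, near $w_j$, the function $v(\eps F(w))$ is constant
on $t=0$ as well as on $s=w_j$, and so $g(w_j)=0$. By Lemma \ref{dict}(iv), the
segment $[w_j,w]$ stays in a fixed compact set not containing the pole. On it
$|g'|\lesssim1$, by \eqref{g}, \eqref{gradh} and $N\lesssim1$. Therefore
\[
|g(w)|\lesssim|w-w_j|\simeq|\cos w|\lesssim|\cos w|^\kappa ,
\]
and \eqref{chain} gives $|\nabla u(z)|\lesssim\eps^{-2}\simeq|z|^{-2}$.
\end{proof}

\section{Case 3: $\Ba=(0,1)$ and $p\ne0$}

When the vertical dipole is moved off center, the field is enhanced near the
vertices and only there.

\begin{thm}\label{thm3}
Let $\Ba=(0,1)$ and $p\ne0$. There is $\eps_0>0$ such that, for every
$c_0\in(0,1/2)$ and $\eps\le\eps_0$, the solution of \eqref{problem} satisfies
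\begin{align*}
|\nabla u(z)|&\lesssim\frac1{\eps^{1+\beta}}
\sum_{j=1}^2\frac1{|z-V_j|^{1-\beta}}, && z\in R_{c_0},\\
|\nabla u(z)|&\lesssim\frac1{|z-z_0|^2}, && z\in R\setminus R_{c_0},
\end{align*}
with constants depending on $c_0$.
\end{thm}

The matching lower bound is proved in \cite{KY} under the hypothesis, called
(A) there, that the circle through $\pm1/2$ and $ip$ meets
$\p\Gamma_1\cup\p\Gamma_2$ only at $\pm1/2$. For every aperture this fails when
$|p|$ is small. The next theorem does not assume it.

\begin{thm}\label{thm4}
Let $\Ba=(0,1)$ and $p\ne0$. There are $\tilde c_0\in(0,1/2)$ and $\eps_0>0$
such that, for $\eps\le\eps_0$, the solution of \eqref{problem} satisfies
\[
|\nabla u(z)|\gtrsim\frac1{\eps^{1+\beta}}
\sum_{j=1}^2\frac1{|z-V_j|^{1-\beta}},\qquad z\in R_{\tilde c_0}.
\]
\end{thm}

\begin{proof}[Proofs of Theorems \ref{thm3} and \ref{thm4}]
Theorem \ref{thm3} is Corollary \ref{bounds} with $a_1=0$. For Theorem
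\ref{thm4}, formula \eqref{main} reads
\[
g(w)=-\frac{i\cos\omega}{\sin^2\omega}+O(e^{-L}).
\]
The first term does not depend on $\eps$. At $w=w_j$ it is continuous and has
modulus $|\sinh\tau|/\cosh^2\tau$, which is positive since $p\ne0$. So for
small $\eps$ we have $|g|\gtrsim1$ in fixed neighborhoods of $w_1$ and $w_2$ in
$\ol\Sigma$. By Lemma \ref{map}, their images under $\eps F$ cover
$R_{\tilde c_0}$ for some fixed $\tilde c_0$. Now apply \eqref{near}.
\end{proof}

For a general direction $\Ba$, the first term of \eqref{main} has modulus
$|a_1-(-1)^ja_2\sinh\tau|/\cosh^2\tau$ at $w_j$, and the other terms are
$O(L^{-1})$. The same argument therefore proves \eqref{vertex} near $V_j$
whenever $a_1\ne(-1)^ja_2\sinh\tau$.

\end{document}
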